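\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lmm}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_5}
\newcommand{\un}{\underline{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\partial}
\newcommand{\tD}{\widetilde{\partial}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ad}{ad}
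\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Gradings by Arbitrary Groups on Melikyan Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify up to isomorphism the group gradings on the Melikyan algebras $M(n_1,n_2)$ over an algebraically closed field of characteristic $5$, with no restriction on the group or on the heights. There are four explicit types. Three of them require $5$-torsion and do not come from the Witt subalgebra.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a Lie algebra over an algebraically closed field $F$ and let $G$ be a group.

\begin{dfn}
A \emph{$G$-grading} on $L$ is a vector space decomposition $L=\bigoplus_{g\in G}L_g$ with $[L_g,L_{g'}]\subset L_{gg'}$. Two $G$-gradings, on $L$ and on $L'$, are \emph{isomorphic} if some isomorphism $L\to L'$ maps each $L_g$ onto $L'_g$. For a normal subgroup $P$, the \emph{induced $G/P$-grading} has components $\bigoplus_{w\in P}L_{gw}$.
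\end{dfn}

When $L$ is simple, the elements $g$ with $L_g\ne0$ commute \cite[Chapter 1]{EK}. Our graded algebras are simple and finite-dimensional, so we take $G$ abelian and finitely generated.

In characteristic $p>3$, every finite-dimensional simple Lie algebra is of classical, Cartan or Melikyan type \cite{PS}. The Melikyan algebras $M(\un)$, $\un=(n_1,n_2)$, exist for $p=5$. McGraw proved that a grading by a group without $p$-torsion is isomorphic to a coarsening of a canonical $\ZN^k$-grading, both for the graded Cartan type algebras \cite{McG1} and for the Melikyan algebras \cite{McG2}. His proofs use the action of the dual group, which does not see $p$-torsion. Bahturin and Kochetov \cite{BK} used automorphism group schemes to treat arbitrary groups for the restricted Witt and special algebras; see also \cite[Chapter 7]{EK}. For the Melikyan algebras, the closest earlier work involving $5$-torsion is Skryabin's study of the tori in $M(1,1)$ \cite{Sk}, which concerns the case where $\un=(1,1)$ and $G$ has exponent $5$.

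We solve the problem for the whole Melikyan series.

\begin{theorem}\label{tM}
Let $F$ have characteristic $5$, and let $\un$ and $G$ be arbitrary.
\begin{enumerate}
\item[(a)] Every $G$-grading on $M(\un)$ is isomorphic to a standard grading of height $\un$ and of type $0$, $1$, $2$ or $3$ (Definitions \ref{dData} and \ref{dStd}). Conversely, every standard grading of height $\un$ is a grading on an algebra isomorphic to $M(\un)$.
\item[(b)] Two standard gradings are isomorphic if and only if their data are similar (Definition \ref{dSim}).
\item[(c)] A grading has type $0$ if and only if it is isomorphic to one for which the summands of $M(\un)=W(2;\un)\oplus\cO(2;\un)\oplus\widetilde W(2;\un)$ are graded subspaces. For every $\un$, the types $1$, $2$, $3$ all occur, and type $3$ contains a two-parameter family of pairwise non-isomorphic gradings by one finite group.
\end{enumerate}
\end{theorem}

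The data and their similarity are described by linear and semilinear algebra. For $G$ of exponent $5$, the theorem describes the tori of derivations of every Melikyan algebra up to conjugacy.

The proof takes place in the completion $\hM$ of the Melikyan algebra of infinite heights. We show that a $G$-grading respects the natural filtration after factoring out an elementary abelian $5$-subgroup $P$, and that the $G/P$-grading can be made monomial in $\hM$. The remaining information is a family of commuting operators. All but at most one of them are normalized by a Poincar\'e lemma. The last is normalized by direct computation, and a Newton iteration reconciles the two normalizations.

Several ideas come from earlier work. The cohomology of the negative part was used by Kuznetsov \cite{Ku}, and $\Aut M(\un)$ is studied in \cite{KM}. The obstruction in Proposition \ref{pP} is the one used in \cite{BK}; for $M(1,1)$ it was computed by Viviani \cite{Vi}. Our models $M(N)$ imitate Ree's generalized Witt algebras \cite{Ree}, and the standard gradings incorporate the grading switching of \cite{Ma,AM}. The elimination of terms in Section \ref{ssE} is in the spirit of \cite{DS} and \cite[Section 2]{PS}.

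Our reference for modular Lie algebras is \cite{St}. From now on $F$ has characteristic $5$, and we use Jacobson's formula for $(x+y)^5$ freely.

\section{Melikyan Algebras and Their Standard Gradings}

Let $\cO$ be the divided power algebra with basis $x_1^{(i)}x_2^{(j)}$, $i,j\ge0$, and unit $\one$. Let $W=\cO\D_1\oplus\cO\D_2$, let $\widetilde W$ be a second copy of $W$, and put $\mathcal D_f=\D_1(f)\D_2-\D_2(f)\D_1$.

\begin{dfn}
The Lie algebra $M=W\oplus\cO\oplus\widetilde W$ has $W$ as a subalgebra and the further products
\begin{gather*}
[D,\widetilde E]=\widetilde{[D,E]}+2\dv(D)\widetilde E,\qquad [D,f]=D(f)-2\dv(D)f,\qquad [f,\widetilde E]=fE,\\
[f,g]=2(f\widetilde{\mathcal D}_g-g\widetilde{\mathcal D}_f),\qquad
[f_1\tD_1+f_2\tD_2,\,g_1\tD_1+g_2\tD_2]=f_1g_2-f_2g_1 .
\end{gather*}
The \emph{Melikyan algebra} $M(\un)$ is the subalgebra in which the exponent of $x_i$ is less than $5^{n_i}$.
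\end{dfn}

The algebra $M$ is graded by \emph{weights} in $\ZN^2=\ZN\alpha\oplus\ZN\beta$. The elements $\tD_1,\tD_2,\one,\D_1,\D_2$ have weights $\alpha,\beta,\alpha+\beta,2\alpha+\beta,\alpha+2\beta$, and a factor $x_i^{(j)}$ subtracts $j$ times the weight of $\D_i$. Giving $i\alpha+j\beta$ the \emph{degree} $-i-j$ yields $M=\bigoplus_{k\ge-3}M_k$. The subalgebra $\fm=M_{-1}\oplus M_{-2}\oplus M_{-3}$ is free nilpotent of class $3$ on $\tD_1,\tD_2$. The space $V=M_{-3}$ acts on $M$ by differentiating coefficients, and its centralizer is $\fm$. We put $\fh=\Span\{x_1\D_1,x_2\D_2\}$ and $H=x_2\D_2$. We need two known facts.
\begin{enumerate}
\item[(F1)] Isomorphisms of Melikyan algebras preserve the descending filtration by degree (\cite[Section 4.3]{St}; see also \cite{KM}).
\item[(F2)] The derivations of $M(\un)$ are spanned by the inner ones and the $(\ad\D_i)^{5^j}$ with $0<j<n_i$ \cite[Theorem 7.1.4]{St}.
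\end{enumerate}

Let $\hM=\prod_k M_k$ and $\hM_{(k)}=\prod_{i\ge k}M_i$. We identify $x\in\hM$ with $\ad x$ and put
$$V_j=\Span\{\D_1^{5^j},\D_2^{5^j}\},\quad \fd=\bigoplus_{j\ge0}V_j,\quad \fd^+=\bigoplus_{j\ge1}V_j,\quad \fg=\hM\oplus\fd^+ .$$
Thus $V_0=V$, the space $V_j$ has degree $-3\cdot5^j$, and $\fg/\hM_{(-2)}=\fd$. The components of $x\in\fg$ in $\hM$ and $\fd^+$ are its \emph{inner} and \emph{outer parts}. The nonzero component of lowest degree of an element or operator $x$ is its \emph{leading term}, and that degree is its \emph{order}, $\ord x$. We write $O(k)$ for terms of order at least $k$, and $\gr S$ for the span of the leading terms of a subspace $S$.

\begin{dfn}
A subspace $N\subset\fd$ is \emph{admissible} if it has finite codimension, is closed under fifth powers, and $N\cap V=0$. Then $\gr N=\Span\{v_i^{5^j}\mid j\ge n_i\}$ for a basis $v_1,v_2$ of $V$, and the unordered pair $\un$ is the \emph{height} of $N$. We denote the centralizer of $N$ in $\hM$ by $M(N)$.
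\end{dfn}

For $N_{\un}=\Span\{\D_i^{5^j}\mid j\ge n_i\}$ we have $M(N_{\un})=M(\un)$.

\begin{lmm}\label{lSigma}
Let $v=a\one+b\tD_1+c\tD_2$ and $\mu\in F$. Then
$$(\mu H+v)^5=\mu^4(\mu H+v)+\sigma\D_1,\qquad \sigma=3\mu^3ab+2\mu^2b^2c .$$
\end{lmm}

\begin{proof}
By (F2) there are no derivations of degrees $-10,\dots,-5$, so $v^5=0$. By homogeneity we may now take $\mu=1$. For $w\in\fm$, the map $\exp(\ad w)$ is an automorphism of the centreless algebra $\fh+\fm$. The eigenvalues of $H$ on $\tD_1,\tD_2,\one,\D_1,\D_2$ are $2,1,3,0,4$. For $w=2b\tD_1-c\tD_2+3(a+bc)\one+s\D_2$ with suitable $s$, this gives $\exp(\ad w)H=H+v+\sigma\D_1$. Since $\D_1$ commutes with $H+v$, it follows that $(H+v)^5$ and $H+v+\sigma\D_1$ act alike on $\fh+\fm$. Both lie in $\fh+\fm$, so they are equal.
\end{proof}

Let $P\subset G$ be an elementary abelian $5$-subgroup and $P^*=\Hom(P,F)$. Fix coset representatives $r$ for $P$ in $G$ that include all elements of order at most $2$, and extend $\chi\in P^*$ to a function on $G$ by $\chi(rw)=\chi(w)$. Write $\chi^5$ for the function $g\mapsto\chi(g)^5$. For each line in $P^*$, fix also an element $u\in P$ on which it does not vanish, and let $\chi_0$ be its generator with $\chi_0(u)=1$.

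Given a homomorphism $\rho:\ZN^2\to G$, an element of $\fg$ of weight $\gamma$ has \emph{$\rho$-degree} $\rho(\gamma)$ and \emph{class} $\rho(\gamma)P\in G/P$. Elements of the trivial class are called \emph{neutral}. Let $h_\chi$ be the operator that multiplies elements of weight $\gamma$ by $\chi(\rho(\gamma))$.

\begin{dfn}\label{dData}
A \emph{standard datum} $(\rho,P,N,d,v)$ consists of $\rho$ and $P$ as above, an admissible $N$ graded by $\rho$-degree, an element $v\in M_{-1}\oplus M_{-2}$, and a linear map $d:P^*\to\fd/N$ such that
\begin{equation}\label{eD}
d(\chi)=d_1(\chi)+\sum_{1\ne w\in P}\chi(w)d_w,\qquad d(\chi)^5+\chi(u)^5\sigma\D_1=d_1(\chi^5).
\end{equation}
Here $d_1(\chi)$ has $\rho$-degree $1$, and $d_w\in\fd/N$ has $\rho$-degree $w$. In \emph{type $0$}, the map $d$ is injective, $v=0$, $u=1$ and $\sigma=0$. In the other types, $\ker d$ is a line, which determines $u$ and $\chi_0$, and the preimage of $d(P^*)$ in $\fd$ lies between $U$ and $U\oplus\fd^+$, where:
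\begin{enumerate}
\item[\emph{Type} 1.] $U=0$, $\sigma=0$, $v=\one$, and $\rho(\alpha+\beta)=u^\mu$ with $\mu\in\{1,2\}$.
\item[\emph{Type} 2.] $U=0$, $\sigma=0$, $v=\tD_1$, and $\rho(\alpha)=u$. We put $\mu=1$.
\item[\emph{Type} 3.] $U=F\D_1$, $v=a\one+b\tD_1+c\tD_2\ne0$, $\mu\in\Fp^\times$, and $\sigma$ is as in Lemma \ref{lSigma}. We require $\mu=1$ if $c\ne0$, and $\mu\in\{1,2\}$ if $a\ne0$. Moreover, $\rho(\alpha)=\rho_0(\alpha)u^{2\mu}$ and $\rho(\beta)=\rho_0(\beta)u^\mu$, where the homomorphism $\rho_0$ is trivial on $2\alpha+\beta$ and on the weights occurring in $v$.
\end{enumerate}
\end{dfn}

In type 3 the image of $\rho_0$ has order at most $2$, so $h_\chi=\chi(u)\mu H$.

\begin{dfn}\label{dStd}
For a standard datum, let $t_\chi=h_\chi+d(\chi)+\chi(u)v$ act on $L=M(N)$. The \emph{standard grading} of the datum is given by
$$L_g=\{x\in L\mid x\text{ has class }gP\text{ and }t_\chi x=\chi(g)x\text{ for all }\chi\in P^*\}.$$
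Its \emph{height} is the height of $N$.
\end{dfn}

This is a grading. The first equation in \eqref{eD} says that the $t_\chi$ commute on $L$. The second, with Lemma \ref{lSigma}, says that $t_\chi^5=t_{\chi^5}$. The algebra $L$ is finite-dimensional (Corollary \ref{cCopy}), so taking $\chi\in\Hom(P,\Fp)$ gives $L=\bigoplus L_g$. Finally, for $x,y$ of classes $gP,g'P$, both $h_\chi$ and $t_\chi$ satisfy
\begin{equation}\label{eTw}
t[x,y]=[tx,y]+[x,ty]+\big(\chi(gg')-\chi(g)-\chi(g')\big)[x,y].
\end{equation}

Two groups act on the data. The first is $\GL_2=\GL(M_{-1})$, whose action extends to $\hM$ (Section \ref{sA}). Let $T$ be its diagonal torus and $R=\{1+s\ad(x_2\D_1)\mid s\in F\}\subset\GL_2$. The elements of $R$ fix $\tD_1$, $\one$ and $\D_1$. The second is the group $\cA$ of linear bijections $\Phi$ of $\fd$ such that
$$\Phi(V)=V,\qquad \Phi(x^5)\equiv\Phi(x)^5\pmod V .$$
Such a $\Phi$ is determined by its $V$-component $\fd\to V$, which can be any linear map that is invertible on $V$.

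In types 1--3, put $t=h_{\chi_0}+v$. For $\bar g\in G/P$ and $\lambda\in\Fp$, let $E_{\bar g,\lambda}$ be the image in $\fg/\hM_{(-2)}=\fd$ of the space
$$\{x\in\fg\mid x\text{ has class }\bar g,\ [U,x]=0,\ h_{\chi_0}x+[v,x]=\lambda x\}.$$
It is the sum of a subspace of $\fd^+$ spanned by some of the $\D_i^{5^j}$ and a subspace of $V$. The projection onto the $\lambda$-eigenspace is $\pi_\lambda=1-(t-\lambda)^4$, which lowers degrees by at most $8$. Hence the subspace of $V$ can be computed within $M_{-3}\oplus\dots\oplus M_5\subset M(1,1)$.

\begin{dfn}\label{dSim}
Standard data $(\rho,P,N,d,v)$ and $(\rho',P',N',d',v')$ are \emph{similar} if they have the same type, $P=P'$, and there exist $A\in\GL_2$ and $\Phi\in\cA$ with the following properties.
\begin{enumerate}
\item[(i)] $A$ and $\Phi$ agree on $V$ and send each class for $\rho$ to the same class for $\rho'$.
\item[(ii)] $\Phi(N)=N'$ and $\Phi\circ d=d'$.
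\item[(iii)] In types 1--3, $\mu=\mu'$ and $\Phi(E_{\bar g,\lambda})=E'_{\bar g,\lambda}$ for all $\bar g,\lambda$.
\item[(iv)] In types 1 and 2, $Av=v'$. In type 3 there is $\tau\in T$ with $\tau v=v'$ such that $A=\tau$ if $a=0$, and $A\in\tau R$ if $a\neq0$.
\end{enumerate}
\end{dfn}

\section{The automorphisms of Melikyan algebras}\label{sA}

Automorphisms of $\hM$ are assumed to preserve the filtration. An infinite product of automorphisms $1+O(k)$ with $k\to\infty$ converges, and we use this without comment.

\begin{lmm}\label{lK}
Let $v_1,v_2$ be a basis of $V$ and $a_i=v_i^{5^{r_i}}$. Each $a_i$ acts surjectively on $M$. If $c_1,c_2\in M$ and $[a_1,c_2]=[a_2,c_1]$, then there is $z\in M$ with $[a_i,z]=c_i$ for $i=1,2$.
\end{lmm}

\begin{proof}
As a $V$-module, $M$ is a sum of five copies of $\cO$. The algebra $\cO$ is a tensor product of two divided power algebras in one variable, and $a_i$ acts surjectively on the $i$-th factor. Apply the K\"unneth formula.
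\end{proof}

\begin{lmm}\label{lH}
$H^1(\fm,M)$ vanishes in degrees $k\ge1$, and $H^2(M,M)$ vanishes in degrees $k\ge3$.
\end{lmm}

\begin{proof}
By Lemma \ref{lK}, $H^j(V,M)=0$ for $j>0$. Hence $H^j(\fm,M)=H^j(\fm/V,\fm)$. On the right, a $1$-cocycle of positive degree vanishes on the generators and so is zero, while all $2$-cochains have degree at most $2$.

Let $c$ be a $2$-cocycle of $M$ of degree $k\ge3$. Subtracting a coboundary, we may assume $c(\fm,\fm)=0$. Suppose $j\geq 0$ and $c(\fm,M_i)=0$ for $i<j$. For $x\in M_j$, the map $c(\cdot,x)$ is a $1$-cocycle of $\fm$ of degree $k+j>0$. So we can achieve $c(\fm,M_j)=0$ by subtracting the coboundary of a map supported on $M_j$. Thus we may assume $c(\fm,M)=0$. Now $c$ is $\fm$-invariant. By induction on $i+j$, for $i,j\ge0$ the space $c(M_i,M_j)$ commutes with $V$, and so it is zero.
\end{proof}

The algebra $M_0$ acts on $M_{-1}$ as $\mathfrak{gl}_2$. Together with the lemma, this identifies $M_k$, $k\ge0$, with the space of $1$-cocycles $\fm\to M$ of degree $k$. In other words, $M$ is the full prolongation of $\fm$. Hence the action of $\GL_2$ on $\fm$ extends uniquely to $M$ and $\hM$. Every automorphism of $\hM$ has the form $A(1+O(1))$ with $A\in\GL_2$, its \emph{linear part}.

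\begin{lmm}\label{lExp}
For $z\in\hM_{(k)}$, $k\ge1$, there is an automorphism
$$\varphi_z=\sum_{i=0}^4\frac{(\ad z)^i}{i!}+O(5k)$$
of $\hM$ whose weights are sums of weights occurring in $z$. If $[z,\D_1]=0$, it can be chosen to fix $\D_1$.
\end{lmm}

\begin{proof}
For the truncated exponential $\varphi$, the defect $\varphi[x,y]-[\varphi x,\varphi y]$ has order at least $5k$. Its leading term is a $2$-cocycle. By Lemma \ref{lH}, it can be removed by adding to $\varphi$ a term of the same degree and weights. Iterate. If $[z,\D_1]=0$, then $\varphi_z(\D_1)=\D_1+O(5k-3)$. Since $\ad\D_1$ is surjective, the error is removed by composing with automorphisms $\varphi_{z'}$, $\ord z'\ge5k$, whose weights are again of the stated form.
\end{proof}

We call the image of $M(\un)$ under an automorphism of $\hM$ a \emph{copy} of $M(\un)$.

\begin{lmm}\label{lDer}
Let $L$ and $L'$ be copies of Melikyan algebras.
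\begin{enumerate}
\item[(a)] Every derivation $\hM\to\hM$ or $L\to\hM$ of order $k$ is induced by an element of $\fg$ of order $k$.
\item[(b)] Every isomorphism $L\to L'$ extends to an automorphism of $\hM$. If $L$ and $L'$ are graded by classes, for $\rho$ and $\rho'$ respectively, and the isomorphism preserves classes, then so does a suitable extension.
\end{enumerate}
\end{lmm}

\begin{proof}
Consider a homogeneous derivation from $M$ or $M(\un)$ to $M$. By Lemma \ref{lK}, it kills $V$ after we subtract an element of $M$. It then commutes with $\fd$, so it preserves each $M(\un)$ on which it is defined, and (F2) applies. Since $\gr L$ is $\GL_2$-conjugate to some $M(\un)$, successive removal of leading terms proves (a).

By (F1), an isomorphism $L\to L'$ is filtered. Its leading term is determined by its action on $M_{-1}$, so it comes from $\GL_2$. After composing with the inverse of this element, the isomorphism differs from the inclusion by a map whose leading term is a derivation $\gr L\to M$ of positive degree, say $\ad z$. Compose with $\varphi_{-z}$ and iterate. In the graded case each $z$ is neutral.
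\end{proof}

In particular, $\fg$ is closed under fifth powers and $\Aut\hM$ acts on it. Let $\bar\varphi$ be the map induced by $\varphi\in\Aut\hM$ on $\fg/\hM_{(-2)}=\fd$. For $x\in\fg$ and $y\in\hM_{(-2)}$ we have $(x+y)^5-x^5\in\hM$, because $y^5=O(-10)$. Hence $\bar\varphi\in\cA$. Put $k_j=3\cdot5^j-3$, the degree of a map $V_j\to V$.

\begin{lmm}\label{lLift}
If $\Phi\in\cA$ is the identity on $V_0,\dots,V_{j-1}$, where $j\ge1$, then $\Phi=\bar\varphi$ for an automorphism $\varphi=1+O(k_j)$. If $\Phi$ preserves classes, we can choose $\varphi$ to do so.
\end{lmm}

\begin{proof}
The map $\Phi-1$ sends $V_j$ into $V$. On $V_j$ it equals $\ad z$ for a unique combination $z$ of the elements $x_i^{(5^j)}\D_l$. Then $\bar\varphi_z$ agrees with $\Phi$ on $V_0,\dots,V_j$. Iterate.
\end{proof}

A $G$-grading is an action of the diagonalizable group scheme with character group $G$. The stabilizer of the filtration is a closed subgroup scheme. Hence there is a smallest subgroup $P\subset G$ for which the filtration consists of $G/P$-graded subspaces.

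\begin{prp}\label{pP}
For every $G$-grading on $L=M(\un)$, this subgroup $P$ is an elementary abelian $5$-group.
\end{prp}

\begin{proof}
Let $\mathbf N$ be the group scheme of automorphisms of $L$ of the form $1+{}$(terms of negative degree). We claim that $\xi^5=0$ for all $\xi$ in the augmentation ideal of $F[\mathbf N]$. By Borel's theorem \cite[Section 7]{MM}, this connected graded Hopf algebra is, as an algebra, a tensor product of algebras $F[\xi]$ or $F[\xi]/(\xi^{5^e})$, with generators homogeneous for the weight grading. If some generator has $\xi^5\ne0$, we obtain an automorphism $\sum_{i=0}^5\varepsilon^iD_i$ over $F[\varepsilon]/(\varepsilon^6)$, where $D_i$ has weight $i\gamma$ and $D=D_1$ is a nonzero derivation of negative degree.

By (F2), up to scaling and interchanging indices, $D$ is $\tD_1$, $\one$ or $\D_1^q$ with $q=5^j<5^{n_1}$. There are no derivations of weights $2\gamma,3\gamma,4\gamma$, so $D_i=D^i/i!$ for $i\le4$. Hence
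$$D_5[y,z]-[D_5y,z]-[y,D_5z]=\sum_{i=1}^4\frac{[D^iy,D^{5-i}z]}{i!\,(5-i)!}.$$
In each row of the following table, $[y,z]=0$, and $D_5y=D_5z=0$ because the required weights do not occur in $L$.
$$\begin{array}{c|c|c|c}
D&y&z&\text{right side}\\ \hline
\tD_1&x_1&x_1^{(2)}\D_2&\tD_1/24\\
\one&x_1\tD_1&x_1^{(2)}\tD_1&2\D_2/3\\
\D_1^q&x_1^{(q)}x_2\D_2&x_1^{(4q)}\D_2&-\D_2/24
\end{array}$$
This contradiction proves the claim.

Let $p_g$ be the projection onto $L_g$. Then $\theta=\sum_g p_g\otimes g$ is an automorphism of $L\otimes F[G]$. By (F1), its degree-lowering matrix entries vanish at all $F$-points, so they are nilpotent. Block Gaussian elimination therefore gives $\theta=\theta_-\theta_+$, where $\theta_--1$ has only negative degrees and $\theta_+^{\pm1}$ preserve the filtration. The maps $\theta_-^{-1}$ and $\theta_+$ transform the bracket in the same way. The first adds only terms of negative degree, and the second creates none. Hence $\theta_-$ is a point of $\mathbf N$.

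By the claim, each degree-lowering entry $\sum_g (p_g)_{ij}\,g$ of $\theta$ has zero fifth power. So the sum of the $p_g$ over any coset of $\{g\in G\mid g^5=1\}$ preserves the filtration.
\end{proof}

\section{Gradings by arbitrary groups}

\subsection{From gradings to derivations}\label{ssD}

Fix a $G$-grading on $L=M(\un)$, and let $P$ be as in Proposition \ref{pP}.

\begin{lmm}\label{lLin}
After replacing $L$ by a copy, the induced $G/P$-grading is the grading by classes for some $\rho:\ZN^2\to G$.
\end{lmm}

\begin{proof}
The $G/P$-grading passes to $\gr L$. Using $\GL_2$, we make $\tD_1,\tD_2$ homogeneous, and we let $\rho$ lift their degrees to $G$. The inclusion $\gr L\to M$ then preserves classes. This is clear on $\fm$, and follows in degrees $k\ge0$ by induction, using brackets with $V$.

Decompose the inclusion $\iota:L\to\hM$ as $\sum\iota_{\bar g}$, where $\iota_{\bar g}$ multiplies classes by $\bar g$. Let $k=\ord(\iota-\iota_1)\ge1$. For $\bar g\ne1$, the equation $\iota[x,y]=[\iota x,\iota y]$ shows that the degree $k$ term of $\iota_{\bar g}$ is a derivation $\gr L\to M$. By Lemma \ref{lDer}, the sum of these terms is $\ad z$ with $z\in M_k$. Then $\varphi_{-z}\iota=\iota_1+O(k+1)$. Iterate.
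\end{proof}

Let $N$ be the centralizer of $L$ in $\fg$. It is graded by classes and conjugate to $N_{\un}$. Thus $N\cap\hM=0$, and $L$ is the centralizer of $N$ in $\hM$. For $\chi\in P^*$, let $t_\chi$ act on $L_g$ by $\chi(g)$. Both $t_\chi$ and $h_\chi$ satisfy \eqref{eTw}, so $t_\chi-h_\chi$ is a derivation $L\to\hM$. Put
$$\fs=\{\delta\in\fg\mid \delta|_L=t_\chi-h_\chi\text{ for some }\chi\in P^*\}.$$
If $t_\chi$ preserves the filtration, then so do its spectral projections, and the minimality of $P$ gives $\chi=0$. Hence $\delta\in\fs$ determines $\chi=\chi_\delta$, and $\fs\cap\hM_{(0)}=0$. By Lemma \ref{lDer}, $\fs/N\cong P^*$. The space $\fs$ is graded by classes, and its non-neutral components lie in $N$.

Write $h_\delta=h_{\chi_\delta}$. For $\delta,\delta'\in\fs$, each lying in a single class, and for $x\in\fg$, put
$$\delta\cdot x=h_\delta x+[\delta,x],\qquad \{\delta,\delta'\}=\delta\cdot\delta'-h_{\delta'}\delta,\qquad \delta^{[5]}=(h_\delta+\delta)^5-h_\delta^5 .$$
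Here $h_\delta x$ means $h_\delta$ applied to the element $x$. Then
\begin{equation}\label{eRel}
\{\delta,\delta'\}\in N,\qquad \delta^{[5]}\in\fs,\qquad \chi_{\delta^{[5]}}=\chi_\delta^5 .
\end{equation}
For neutral elements, this says that the $t_\chi$ commute and $t_\chi^5=t_{\chi^5}$. If $\delta'\in N$, then on each class $\delta\cdot\delta'$ differs from the commutator of the operators $h_\delta+\delta$ and $\delta'$ by a multiple of $\delta'$, so it kills $L$.

A class-preserving automorphism $\varphi$ replaces $L$ by $\varphi(L)$ and $\delta$ by $\varphi(h_\delta+\delta)\varphi^{-1}-h_\delta$. This respects the three operations. By \eqref{eTw} and Lemma \ref{lDer}, $\varphi h_\delta\varphi^{-1}-h_\delta\in\hM_{(0)}$, so the effect on $\delta$ modulo $\hM_{(-2)}$ is $\bar\varphi$. Changing $\rho$ by a homomorphism into $P$ changes $\delta$ by an element of $\fh$.

For $\delta,\delta'\in\fs\cap\hM$ we have $\{\delta,\delta'\}\in N\cap\hM=0$, so their leading terms commute. Therefore $\dim(\fs\cap\hM_{(-2)})\le1$. If this space is zero, put $u=1$. Otherwise we call the grading \emph{exceptional}. The space then defines a line in $P^*$, and hence $u$ and $\chi_0$. We let $\delta_0$ be its element with $\chi_{\delta_0}=\chi_0$, and $e$ the leading term of $\delta_0$. In both cases put
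$$\fr=\{\delta\in\fs\mid\chi_\delta(u)=0\},\qquad U=V\cap\gr\fr .$$
Then $\fr\cap\hM_{(-2)}=0$, and $\gr\fr$ is a subspace of $\fd$ of finite codimension. We call any subspace with these two properties a \emph{system} if it is graded by classes and carries a linear map $\delta\mapsto\chi_\delta$, zero on the non-neutral classes, whose kernel $N$ meets $\hM$ trivially and for which \eqref{eRel} holds.

Both $U$ and $e$ are neutral. Using $\GL_2$, and changing $\rho$ accordingly, we arrange that $U$ is $0$, $F\D_1$ or $V$, and that $e$ is $\one$, $\tD_1$ or $\tD_2$, the last only when $U=F\D_1$. The weights of $U$ and $e$ span a sublattice $\Lambda$ such that $\ZN^2/\Lambda$ has no $5$-torsion. So we can choose $\rho$, without changing the classes, to be trivial on $\Lambda$. Then every $h_\chi$ kills $U$ and $e$. If the grading is exceptional and $U\ne0$, then $\Lambda$ has index at most $2$ and all $h_\chi$ vanish.

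\subsection{Straightening of systems}\label{ssS}

The space $\gr\fr$ is closed under fifth powers. So there are $\delta_1,\delta_2\in\fr$, each of a single class, with leading terms $a_i=v_i^{5^{r_i}}$, $r_1\le r_2$, where $v_1,v_2$ is a basis of $V$, such that the iterated fifth powers of $a_1,a_2$ form a basis of $\gr\fr$. The iterated $[5]$-powers of $\delta_1,\delta_2$ then form a basis of $\fr$.

If $U=F\D_1$, we choose $\delta_2$ to be an eigenvector of $\{\delta_1,\cdot\}$. This operator preserves classes and the filtration of $\fr$. It is diagonalizable, because it acts on outer parts as $h_{\delta_1}$ and its image meets $\fr\cap\hM=F\D_1$ or, before normalization, $F\delta_1$, trivially. So the choice is possible.

Let $y_i=\delta_i-a_i$ if $r_i=0$, and let $y_i$ be the inner part of $\delta_i$ otherwise. We say that $\fr$ is \emph{$k$-straight} if $y_i=O(\ord\delta_i+k)$ for $i=1,2$. It is always $1$-straight.

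\begin{prp}\label{pStr}
If $\fr$ is $k$-straight, then a class-preserving automorphism $1+O(k)$ makes $y_1=y_2=0$, and hence $U\subset\fr\subset U\oplus\fd^+$.
\end{prp}

\begin{proof}
Let $c_i$ be the component of $y_i$ of degree $\ord\delta_i+k$. Put $m=\ord\delta_1+\ord\delta_2+k$ and $\nu=\{\delta_1,\delta_2\}\in N$. Since every $h_\chi$ kills $U$, the inner part of $\nu$ is
$$[a_1,c_2]-[a_2,c_1]+O(m+1).$$
We claim that it is also $O(\ord\delta_2+k)$. If $U=V$, then $\nu\in N\cap\hM=0$. If $U=F\D_1$, then $\nu$ is a multiple of $\delta_2$. If $U=0$, every $\delta\in\fr$ has inner part $O(\ord\delta+k)$, since this holds for the basis above and its leading terms are independent. Also $\ord\nu\ge\ord\delta_2$, as one sees from the outer part of $\nu$. This proves the claim.

Thus $[a_1,c_2]=[a_2,c_1]$, and Lemma \ref{lK} gives a neutral $z\in M_k$ with $[a_i,z]=c_i$. Applying $\varphi_z$ makes $\fr$ $(k+1)$-straight. In the limit $\delta_1,\delta_2\in U\oplus\fd^+$, and their $[5]$-powers lie in $\fd^+$.
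\end{proof}

The next result holds for any choice of $\rho$.

\begin{prp}\label{pCmp}
Let $\delta\mapsto\delta+y(\delta)$ be a linear bijection from a system $\fr$ to another system that preserves $\chi_\delta$. Suppose $y(\delta)\in\hM_{(-2)}$ and $y(\delta)=O(\ord\delta+k)$, where $k\ge1$. Then a class-preserving automorphism $\varphi=1+O(k)$ with $\bar\varphi=1$ takes each $\delta+y(\delta)$ to $\delta$.
\end{prp}

\begin{proof}
An element $\delta$ of a system is determined by $\chi_\delta$ and its outer part. Hence the bijection respects $\{\,,\}$ and $[5]$. For $\delta$ with leading term $a$, let $c(a)$ be the component of $y(\delta)$ of degree $\ord\delta+k$. Since $\ord\{\delta,\delta'\}\ge\min(\ord\delta,\ord\delta')$, comparison of lowest terms gives
$$[a,c(a')]=[a',c(a)],\qquad c(a^5)=(\ad a)^4c(a).$$
By Lemma \ref{lK}, there is a neutral $z\in M_k$ with $c(a)=[a,z]$ for all $a\in\gr\fr$.

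Suppose $k=k_j$. The map $\ad z:V_j\to V$ vanishes on $V_j\cap\gr\fr$, because $c$ takes values in $\hM_{(-2)}$. It is also induced by an element $z_1=\sum_i\ell_i^{(5^j)}\D_i$, where the $\ell_i$ are linear forms in $x_1,x_2$. These forms are killed by every $w\in V$ with $w^{5^j}\in\gr\fr$, so $z_1$ commutes with $\gr\fr$. Subtract the neutral component of $z_1$ from $z$.

Now, for any $k$, the map $\bar\varphi_z$ is the identity on each $V_i$ with $k_i\le k$. By Lemma \ref{lLift}, there is a class-preserving $\varphi=\varphi_z+O(k+1)$ with $\bar\varphi=1$. Applying it to the second system improves $k$ to $k+1$. Iterate.
\end{proof}

\begin{crl}\label{cCopy}
If $N$ is admissible of height $\un$, then $N=\varphi(N_{\un})$ and $M(N)=\varphi(M(\un))$ for an automorphism $\varphi$ that preserves degrees modulo $3$.
\end{crl}

\begin{proof}
Using $\GL_2$, assume $\gr N=N_{\un}$. The elements $\D_i^{5^j}$ with $j<n_i$ form a basis of $\fd/N$. Put $q_i=5^{n_i-1}$ and let $\lambda_i$ be the coordinate of $\D_i^{q_i}$. It vanishes on $V_j$ for $j<n_i-1$. Let $\Phi\in\cA$ have $V$-component $x\mapsto\sum_i\lambda_i(x^{q_i})^{1/q_i}\D_i$, which is the identity on $V$. For $j<n_i$, the coefficient of $\D_i^{5^j}$ in $\Phi(x)$ is $\lambda_i(x^{q})^{1/q}$ with $q=q_i/5^j$. This vanishes on $N$, so $\Phi(N)=N_{\un}$. Lift $\Phi^{-1}$ by Lemma \ref{lLift} and apply Proposition \ref{pCmp}, with $P=1$ and with degrees modulo $3$ as the classes.
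\end{proof}

\subsection{The exceptional operator}\label{ssE}

Suppose the grading is exceptional and $\fr$ has been straightened. Put $h=h_{\chi_0}$ and $t=h+\delta_0$. Then $\delta_0$ commutes with $U$, and $t^5-h^5-\delta_0\in\fr\cap\hM=U$. If $U=V$, then $t=\delta_0\in M_{-1}\oplus M_{-2}$ and $t^5=0$, a contradiction. If $U=0$, then $\chi_0^5=\chi_0$ and $h^5=h$. Thus
\begin{equation}\label{eT}
t^5=t+\sigma\D_1,\quad\text{where either }U=0,\ \sigma=0,\quad\text{or}\quad U=F\D_1,\ h=0 .
\end{equation}

\begin{prp}\label{pCore}
A class-preserving automorphism that preserves $U$ takes $t$ to $h+D+v$, where $D\in\fh$ has eigenvalues in $\Fp$ and one of the following holds:
\begin{enumerate}
\item $U=0$, $v=\one$, $D=\mu(x_1\D_1+x_2\D_2)$, $\mu\in\{1,2\}$;
\item $U=0$, $v=\tD_1$, $[D,v]=v$;
\item $U=F\D_1$, $D=\mu H$, with $\mu$ and $v$ as in type $3$.
\end{enumerate}
\end{prp}

\begin{proof}
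We work with neutral elements that commute with $U$, and choose each $\varphi_z$ to fix $U$. Let $\ord e=-r$. Suppose $t=t_0+y$, where $y$ has leading term $y_j\in M_j$ and $j>-r$. If $y_j=[e,z]$, then $\varphi_z$ removes $y_j$ without changing lower degrees. If $j\geq1$, we also have
\begin{equation}\label{eJ}
(t^5-t)-(t_0^5-t_0)=(\ad e)^4y_j+O(j-4r+1).
\end{equation}

\noindent Case 1: $e=\one$, $U=0$.

We have $[\one,\widetilde E]=E$, $[\one,E]=2\dv E$ and $[\one,f]=2\widetilde{\mathcal D}_f$. So the image of $\ad\one$ is the sum of $W$, $\cO$ and the divergence-free part of $\widetilde W$. The operator $(\ad\one)^4$ kills $W$ and $\cO$, and sends $\widetilde E$ to $4\mathcal D_{\dv E}$. Hence its kernel equals the image of $\ad\one$ in every degree other than $2$.

Put $I=x_1\D_1+x_2\D_2$, so that $[\one,\widetilde I]=I$, $[I,\one]=\one$ and $[I,\widetilde I]=-\widetilde I$. We first reach $t=h+\one+c\widetilde I+O(3)$. Applying $\varphi_{-\mu\widetilde I}$ with $\mu^2=2c$ gives $t=t_0+O(3)$, where
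$$t_0=h+\mu I+\one,\qquad t_0^5-t_0=(\mu^4-1)(\mu I+\one).$$
The terms of degrees $3,\dots,7$ can now be removed; for degree $5$ use \eqref{eJ}. Then \eqref{eJ} in degree $-2$ gives $\mu^4=1$, after which \eqref{eJ} lets us remove all further terms. The sign of $\mu$ is free, so we may take $\mu\in\{1,2\}$.

\smallskip
\noindent Case 2: $e=\tD_1$.

Give the weight $i\alpha+j\beta$ the \emph{contact degree} $-j$. The components of this grading are finite-dimensional. Those of contact degrees $-2$ and $-1$ are $F\D_2$ and $\Span\{x_1\D_2,\tD_2,\one,\D_1\}$. The component of contact degree $0$ is spanned by $H$ and the $\ad e$-chain
\begin{equation}\label{eChain}
x_1^{(2)}\D_2\mapsto x_1\tD_2\mapsto x_1\mapsto-x_1\D_1\mapsto\tD_1 .
\end{equation}
Let $s$ be the coefficient of $x_1\D_2$ in $\delta_0$. It is zero if $U\ne0$. If $U=0$, grade by the sum of the degree and the contact degree. The lowest term of $t$ is then $X=\tD_1+sx_1\D_2$, so $t^5=t$ forces $X^5=0$. But $(\ad X)^5H=3s^2\D_2$, so again $s=0$.

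Thus $t$ has no terms of negative contact degree, and $\sigma=0$. Let $t_0$ be its part of contact degree $0$, and let $y$ be its next nonzero part. Then $t_0^5=t_0$ and $y=[t_0,z]$ with $z=(\ad t_0)^3y$. Each weight component $z'$ of $z$ either has positive degree or is a multiple of $x_2\D_1$. The product of the corresponding $\varphi_{z'}$, with an element of $R$ in the latter case, removes $y$. Iterating, we get $t=t_0$.

If $U=F\D_1$, then $t=\mu H+\tD_1$, and $t^5=t$ gives $\mu\in\Fp^\times$. If $U=0$, we use the $\varphi_z$ with $z$ proportional to the first three terms of \eqref{eChain}. They preserve the contact grading and bring $t$ to $h+D+\tD_1+s'x_1^{(2)}\D_2$ with $D\in\fh$ and $[D,\tD_1]=\tD_1$. The eigenvalue of $t$ on $\D_2$ lies in $\Fp$, so all eigenvalues of $D$ do. Now \eqref{eJ} gives $s'=0$.

\smallskip
\noindent Case 3: $e=\tD_2$, $U=F\D_1$.

All coefficients depend only on $x_2$, and $\ad e$ acts by
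$$f\D_1\mapsto f'\tD_1,\quad f\tD_1\mapsto-f,\quad f\mapsto-f\D_2,\quad f\D_2\mapsto-f'\tD_2,\quad f\tD_2\mapsto0 .$$
In positive degrees, the kernel of $(\ad e)^4$ is therefore the image of $\ad e$, and in degree $1$ it is everything. We can reach $t=t_0+O(2)$ with $t_0=\tD_2+H+sx_2\D_1$. An element of $R$ takes $t_0$ to $H+\tD_2+b\tD_1$, so $t_0^5-t_0\in F\D_1$ by Lemma \ref{lSigma}. By \eqref{eJ}, all terms of degree at least $2$ can be removed. Finally we apply that element of $R$. It preserves classes, because $sx_2\D_1$ is neutral.

\smallskip
\noindent Case 4: $e=\one$, $U=F\D_1$.

In the centralizer of $\D_1$, the elements $q(x_2)\tD_2$ form a complement to the image of $\ad\one$. So any element with leading term $\one$ can be brought to the form $X=\one+q\tD_2$. Give $i\alpha+j\beta$ the value $2i-j$. Then $f\tD_2,f\D_2,f,f\tD_1,f\D_1$ have the values $-1,0,1,2,3$ for every $f(x_2)$. Hence
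$$X^5=q''\D_1+K+K_1\tD_2,$$
where $K,K_1$ are functions, and by weight $K$ is a universal linear combination of $(q')^2$ and $qq''$. The $\tD_1$-component of $[X,X^5]=0$ reads $2K'=qq'''$, so $K=(q')^2-2qq''$. Therefore $X^5=\kappa X+\sigma\D_1$ implies
\begin{equation}\label{eQ}
q=c_0+c_1x_2+\sigma x_2^{(2)},\qquad c_1^2-2c_0\sigma=\kappa .
\end{equation}
Here $c_0$ is the coefficient of $\tD_2$ in the original element. The number $c_1$ is a polynomial in the coefficients of that element, since it is found after four steps involving only truncated exponentials.

Apply this to $\mu H+\one+b\tD_1+c\tD_2$. Lemma \ref{lSigma} and \eqref{eQ} give $c_1^2=(\mu^2+3\mu bc)^2$. Hence, with a fixed sign $\epsilon$,
\begin{equation}\label{eTriple}
(c_0,c_1,\sigma)=\big(c,\ \epsilon(\mu^2+3\mu bc),\ 3\mu^3b+2\mu^2b^2c\big).
\end{equation}
Each triple with $c_1^2-2c_0\sigma=1$ arises from exactly one $(\mu,b,c)$ allowed in type 3. Indeed, if $c_0\ne0$, then $\mu=1$ and $c_1$ determines $b$. If $c_0=0$, then $c_1$ determines $\mu\in\{1,2\}$ and $\sigma$ determines $b$. The corresponding element has the same form $X$ as $t$.
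\end{proof}

\begin{lmm}\label{lCore}
Let $t,t'$ belong to standard data of the same type $1$, $2$ or $3$, with the same $P$ and $\chi_0$. Let $A\in\GL_2$ send each class for $\rho$ to the same class for $\rho'$, and each $E_{\bar g,\lambda}\cap V$ onto $E'_{\bar g,\lambda}\cap V$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some automorphism with linear part $A$ preserves classes in this sense, preserves $U$, and takes $t$ to $t'$.
\item[(b)] $\mu=\mu'$, and $A$ satisfies Definition \ref{dSim}(iv).
\end{enumerate}
\end{lmm}

\begin{proof}
\emph{Type} 1. Let $\ell$ be the functional giving the coefficient of $\one$. Since $\ell(\ad\one)^3=0$, the span of $\ell$, $\ell\ad\one$ and $\ell(\ad\one)^2$ is $t$-stable, with eigenvalues $\mu,0,-\mu$. Under (a), $t$ has an eigenvector with leading term $\one$ and eigenvalue $\mu'$. Hence $\mu'=\mu$. Clearly $A\one=\one$. Conversely, if $A\one=\one$, then $AtA^{-1}-t'\in M_0$. Case 1 above takes $AtA^{-1}$ to $t'+(\mu''-\mu')I$, with $\mu''\in\{1,2\}$, by an automorphism $1+O(1)$. The same eigenvalue argument gives $\mu''=\mu$.

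\emph{Type} 2. Clearly (a) implies (b). Suppose $A\tD_1=\tD_1$. Then $\rho$ and $\rho'$ define the same classes. As $t$ preserves the contact grading, $E_{\bar g,\lambda}\cap V\not\subset F\D_1$ exactly when $\bar g$ is the class of $\D_2$ and $\lambda$ is its eigenvalue $\lambda_2$. So $t-t'\in\fh$ kills $\tD_1$ and $\D_2$, which gives $t=t'$. Write $A=\tau n$ with $\tau\in T$, $n\in R$. Then $\tau$ fixes $t$.

Suppose $n\ne1$. Then all elements are neutral and $h\in\fh$. Let $[h,x_2\D_1]=\kappa x_2\D_1$. In contact degree $-1$, the eigenvalues of $t$ are $\lambda_2+\kappa-i$ for $0\le i\le3$. If $\kappa=4$, then $E_{1,\lambda_2}\cap V=F\D_2$, which $A$ does not preserve. So $\kappa\ne4$. On the span of the $\ad\tD_1$-chain
$$x_1x_2\D_2\mapsto x_2\tD_2-2x_1\tD_1\mapsto x_2\mapsto-x_2\D_1,$$
the operator $t$ is bidiagonal with eigenvalues $\kappa-3,\dots,\kappa$. It therefore kills a vector with nonzero $x_2\D_1$-coefficient. Hence
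$$ntn^{-1}=t+s[x_2\D_1,t]=t+[z,t]$$
for some $z$ of contact degree $1$ and positive order. The iteration of Case 2, begun with this $z$, returns $ntn^{-1}$ to $t$ by an automorphism $1+O(1)$.

\emph{Type} 3. Either condition gives $A=\tau n$ with $\tau\in T$, $n\in R$. First let $a=0$. Then (b) implies (a), using $\tau$. Assume (a). We have $Av=v'$ and $AtA^{-1}=\mu H+s_0x_2\D_1+v'$, where $s_0\ne0$ unless $n=1$. The remaining factor of the automorphism fixes $\D_1$, so it is $1+s\ad x_2+O(2)$. In degree $0$ this gives
$$\mu H+s_0x_2\D_1+s(b'x_2\D_1+c'H)=\mu'H .$$
If $c'\ne0$, then $\mu=\mu'=1$, so $s=s_0=0$. If $c'=0$, then $\mu=\mu'$. In that case the $(-\mu)$-eigenvectors commuting with $\D_1$ project onto $F\D_2$, for both $t$ and $t'$. Thus $n=1$ in both cases.

Now let $a\ne0$. Using $T$, assume $a=a'=1$. We claim that $(c_0,c_1,\sigma)$ is invariant under automorphisms $1+O(1)$ that fix $\D_1$. Only $c_1$ needs proof. If such an automorphism relates two elements $\one+q\tD_2$, its lowest nontrivial term commutes with $\one$. So it equals $1+\ad(z_3+z_4)+O(5)$ with $z_3\in Fx_2^{(2)}\D_1$ and $z_4\in Fx_2^{(2)}$. It changes the degree $2$ component only by a multiple of $x_2\tD_1$, which proves the claim. The group $R$ also preserves the triple: it preserves $c_0$ and $\sigma$, and along an $R$-orbit $c_1$ is a polynomial with constant square. Hence (a) holds exactly when $\tau\one=\one$ and $\tau t\tau^{-1}$ has the same triple as $t'$. By \eqref{eTriple}, this is (b).
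\end{proof}

\subsection{Simultaneous normalization}

The automorphism of Proposition \ref{pCore} may undo the straightening of $\fr$. We repair this using the gap between the degrees $-3$ and $-15$ in $\fg$. Note that the neutral $y\in\hM$ with $\fr\cdot y=0$ form the space $\bigoplus_{g\in\langle u\rangle}L_g$, which is $t$-stable. Note also that if $t$ and $t\pm y$ satisfy \eqref{eT} with the same $\sigma$, and $y=O(m)$ is neutral with $m\geq1$, then
\begin{equation}\label{eN}
z=(\ad t)^3y=O(m-6),\qquad [z,t]=-y+O(2m-6).
\end{equation}

\begin{prp}\label{pNewton}
For an exceptional grading, a class-preserving automorphism achieves both $U\subset\fr\subset U\oplus\fd^+$ and $t=t_0$, where $t_0=h+D+v$ is as in Proposition \ref{pCore}.
\end{prp}

\begin{proof}
Apply Proposition \ref{pCore} and choose $\delta_1,\delta_2$ afresh, with $\delta_1=\D_1$ if $U\ne0$. An element with nonzero outer part has order at most $-15$. So for $k=12$ the system $\fr$ is $k$-straight and $t=t_0+O(k-2)$.

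Assume this for some $k\ge12$, and apply Proposition \ref{pStr}. Then $\fr\subset U\oplus\fd^+$ and $t=t_0+y$ with $y=O(k-2)$. For $\delta\in\fr$ we have $\delta\cdot(D+v)=0$, so $\delta\cdot y$ is the inner part of $\{\delta,\delta_0\}\in N$. This inner part is zero: if $U=0$, then $N\subset\fd^+$, and otherwise $\{\delta,\delta_0\}\in N\cap\hM$.

Hence the element $z=O(k-8)$ of \eqref{eN} satisfies $\fr\cdot z=0$. By Lemma \ref{lExp}, $\varphi_z$ changes each $\delta\in\fr$ by $O(\ord\delta+5k-40)$ and takes $t$ to $t_0+O(2k-10)+O(5k-42)$. So our assumption now holds for $\min(2k-8,5k-40)$, which exceeds $k$. Iterate.
\end{proof}

For uniqueness we need a version of this iteration that keeps $\fr$ fixed. The definition of $E_{\bar g,\lambda}$ applies to any exceptional graded copy, with $\delta_0$ in place of $v$ and $\fr\cap\hM$ in place of $U$. An automorphism $\varphi$ transforms these spaces by $\bar\varphi$.

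\begin{prp}\label{pUniq}
Let $\fr$ and $t$ belong to a standard grading of type $1$, $2$ or $3$. Suppose a second graded copy has the same classes, the same $\chi_0$, the same system $\fr$, the same spaces $E_{\bar g,\lambda}$, and operator $t+y$ with $y=O(10)$. Then the two gradings are isomorphic.
\end{prp}

\begin{proof}
Let $y=O(m)$ with $m\ge10$. For $\delta\in\fr$ we have $\delta\cdot y=\{\delta,v+y\}-\{\delta,v\}\in N\cap\hM=0$. Both operators satisfy \eqref{eT} with the same $\sigma$, since $\sigma\D_1$ is the element of $U$ corresponding to $\chi_0^5-\chi_0$. Take $z$ as in \eqref{eN}. Then $\fr\cdot z=0$.

We first modify $z$ so that $[z,V_i]\subset\hM_{(-2)}$ whenever $k_i\le m+2$. There is nothing to do unless $m-6\le k_j\le m+2$ for some $j$, which is then unique and positive. Let $\bar z(x)$ be the $V$-component of $[z,x]$ for $x\in V_j$. Since $\fr\cdot z=0$, the map $\bar z$ vanishes on $V_j\cap\gr\fr$. Suppose $x\in V_j$ has class $\bar g$ and $t$-eigenvalue $\lambda$. Its projection to the $\lambda$-eigenspace of $t+y$ is
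$$x-(t+y-\lambda)^3[y,x]=x-[z,x]+O(\ord x+2m-4).$$
As $k_j<2m-4$, the hypothesis gives $\bar z(x)\in E_{\bar g,\lambda}\cap V$.

The space $\gr\fr$ is graded by classes and is $t$-stable by \eqref{eRel}. So $\bar z$ is the $V$-component of a linear map $w:V_j\to M(1,1)$ that preserves classes, commutes with $t$, vanishes on $V_j\cap\gr\fr$, and has values commuting with $U$. Choose a basis $w_i$ of its image and linear forms $\ell_i$ such that $\sum_i\ell_i^{(5^j)}w_i$ induces $w$ on $V_j$. Let $z_1$ be the neutral component of this element. As in Proposition \ref{pCmp}, $z_1$ commutes with $\gr\fr$. Hence so does $z_2=\pi_0z_1$. Moreover, $[z_2,t]=0$ and $[z_2,x]=\pi_\lambda[z_1,x]=w(x)$ for $x$ as above.

Since $(\ad\one)^4$ kills $W$ and $\cO$, we have $z_2=O(k_j-7)$ in type 3, and $z_2=O(k_j-6)$ in types 1 and 2. It follows that $\delta\cdot z_2=O(\ord\delta+k_j+9)$ for $\delta\in\fr$. Indeed, the leading term of $\delta$ and its $U$-component commute with $z_2$, and its other components have degree at least $\ord\delta+60$. The operator $h_\delta$ is zero in type 3, while in types 1 and 2 we have $\ord\delta\le-15$. Replace $z$ by $z-z_2$.

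In all cases we now have $z=O(\max(4,m-13))$, $5\ord z\ge m+3$, and
$$[z,t]=-y+O(m+1),\qquad \delta\cdot z=O(\ord\delta+m+3).$$
Also $\bar\varphi_z$ is the identity on each $V_i$ with $k_i\le m+2$. By Lemma \ref{lLift} and Proposition \ref{pCmp}, there is a class-preserving $\varphi=\varphi_z+O(m+3)$ that has $\bar\varphi=1$ and fixes each element of $\fr$. It takes $t+y$ to $t+O(m+1)$ and preserves the hypotheses. Iterating, we obtain an automorphism that matches all the operators $t_\chi$ of the two gradings.
\end{proof}

It remains to assemble these results.

\begin{proof}[Proof of Theorem \ref{tM}]
(a) If the grading is not exceptional, Proposition \ref{pStr} gives $\fs\subset\fd$. If it is exceptional, apply Proposition \ref{pNewton}. Then multiply $\rho(\gamma)$ by $u^{i}$, where $i$ is the eigenvalue of $D$ on the weight $\gamma$. This adds $\chi(u)D$ to $h_\chi$, so it leaves $\fr$ unchanged and makes $\delta_0=v$.

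In both cases $N\subset\fd$ is admissible, $L=M(N)$, and $t_\chi=h_\chi+d(\chi)+\chi(u)v$ for a linear map $d:P^*\to\fd/N$. By \eqref{eRel}, $N$ is stable under all $h_\chi$, so it is graded by $\rho$-degree. Commutativity of the $t_\chi$ says that $h_\chi d(\chi')=h_{\chi'}d(\chi)$, which is the first equation in \eqref{eD}. The second is $t_\chi^5=t_{\chi^5}$. Thus the grading is standard. The converse is Corollary \ref{cCopy}.

(b) For a standard datum, $\chi\mapsto d(\chi)+\chi(u)v$ is injective. By Lemma \ref{lDer}, no $t_\chi$ with $\chi\ne0$ preserves the filtration. So the subgroup $P$ of the datum is the one in Proposition \ref{pP}, and $\fr$ is the preimage of $d(P^*)$ in $\fd$.

An isomorphism of standard gradings therefore forces $P=P'$. By Lemma \ref{lDer}, it extends to a class-preserving $\varphi\in\Aut\hM$, which takes $\fs$ to $\fs'$ and respects the $\chi_\delta$. The type is determined by the dimensions of the spaces $\fs\cap\hM_{(i)}$, so the types agree. Let $A$ be the linear part of $\varphi$ and $\Phi=\bar\varphi$. By Lemma \ref{lCore}, they satisfy Definition \ref{dSim}.

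Conversely, suppose the data are similar. In type 0, Lemma \ref{lLift} gives a class-preserving automorphism with linear part $A$ that induces $\Phi$, and Proposition \ref{pCmp} finishes the proof. In the other types, first apply the automorphism $\psi$ of Lemma \ref{lCore}(a). Then apply a lift $1+O(12)$ of $\Phi\bar\psi^{-1}$. The two systems now satisfy Proposition \ref{pCmp} with $k=12$, so we can make them equal. The spaces $E_{\bar g,\lambda}$ then agree, and the two operators $t$ differ by $O(10)$. Apply Proposition \ref{pUniq}.

(c) A grading of type 0 is compatible with degrees modulo $3$, and so is the isomorphism of Corollary \ref{cCopy}. Conversely, if the three summands are graded, the order of every nonzero $t_\chi$ is divisible by $3$. In types 1--3, however, $t_{\chi_0}$ has order $-1$ or $-2$.

Types 1 and 2 occur with $G=P=\langle u\rangle$, $N=N_{\un}$ and $d=0$. For type 3, let $N$ be generated under fifth powers by $\D_1^{5^{n_1}}-\D_1$ and $\D_2^{5^{n_2}}$. The powers of $\D_1$ span a torus $\mathfrak t\subset\fd/N$, which has a basis $e_1,\dots,e_{n_1}$ with $e_i^5=e_i$. Let $G=P$ have basis $u_1,\dots,u_{n_1},u$, and use this $u$ for every line of $P^*$ that does not vanish on it. For $(b,c)\in F^2$, take $v=\one+b\tD_1+c\tD_2$ and $\mu=1$. Choose $\xi\in\mathfrak t$ with $\xi-\xi^5=\sigma\D_1$, and put
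$$d(\chi)=\sum_i\chi(u_i)e_i+\chi(u)\xi .$$
This is a standard datum of type 3. In a similarity between two such data, $\tau$ fixes $\D_1$ and $\one$, so $\tau=1$. Hence different pairs $(b,c)$ give non-isomorphic gradings.
\end{proof}

\end{document}
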